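# When does a Brownian tracer stop being chaotic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical instability of a heavy hard ball in an ideal gas is studied in the regime where a typical collision changes a perturbation only slightly. For the Rayleigh flight in any dimension $d\ge2$, we prove that all $2d$ Lyapunov exponents of the tracer have the asymptotic form $\lambda_i=\Lambda_i\kappa-\beta$. The $\Lambda_i$ are distinct pure numbers, $\kappa$ is the two-thirds-power rate predicted by Gaspard and van Beijeren, and $\beta$ is half the friction coefficient. The second term, absent from their theory, makes the $d$ positive exponents change sign one after another at reduced densities of order $[(M/m)\ln(M/m)]^{1/2}$. For the Hamiltonian dynamics with all recollisions, the same spectrum is proved over a diverging number of Lyapunov times. For $d\ge3$, the corresponding upper bound on the maximal exponent is proved for infinite times, so this exponent is strictly negative beyond the last threshold.

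## I. INTRODUCTION

Kinetic theory has provided the Lyapunov exponents of Lorentz gases and the maximal exponent of dilute hard-ball fluids [1–3]. In those systems a perturbation is strongly amplified at almost every collision. A Brownian particle is different: its instability, if any, is the cumulative effect of many weak collisions.

Gaspard and van Beijeren [4] examined this situation in order to decide when a tracer controls the largest exponents of a fluid. For a tracer of mass $M$ in an ideal gas of particles of mass $m$, they neglected recollisions, which leaves a Markov process called the Rayleigh flight. They argued that its maximal exponent behaves as

$$\lambda_1\sim\nu\left(\gamma^2\ln\frac1\gamma\right)^{1/3}\qquad\text{for}\qquad\gamma=\frac{m}{m+M}\,\frac1{n\sigma^d}\ll1, \tag{1}$$

where $\nu$ is the collision frequency, $n$ the density and $\sigma$ the collision distance. Their derivation rests on a Fokker–Planck approximation with a self-consistent cut-off, and leaves the prefactor open. They expected $d$ positive exponents and observed numerically that the second one also follows Eq. (1).

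The two-thirds power is familiar from random matrix products near a band edge and from nilpotent stochastic equations [5,6]. The Fokker–Planck equation of Ref. [4] is the undamped form of one studied by Mehlig and Wilkinson for inertial particles, where friction can reverse the sign of the exponent [7]. Rigorous work on the Rayleigh gas [8–10] concerns the law of the trajectory. We know of no rigorous result on the Lyapunov exponents of the Brownian tracer.

The purpose of this paper is to obtain the whole tracer spectrum in this regime, with proofs, and to take recollisions into account. It turns out that $\gamma\ll1$ is not sufficient for Eq. (1). The terms of order $m/M$ discarded in Ref. [4] shift every exponent downward, and at high density they remove the instability altogether.

The paper is organized as follows. Section II defines the system and states the results. Section III treats the limiting white-noise equation, Sec. IV the Rayleigh flight, and Sec. V the Hamiltonian dynamics. Section VI contains the conclusions.

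## II. THE RAYLEIGH GAS AND ITS INSTABILITY

### A. The dynamics

The tracer has position $R$ and velocity $V$ in $\mathbb R^d$, $d\ge2$. It collides elastically with infinitely many gas particles, which do not interact among themselves. We use units with $\sigma=m=k_BT=1$, so that $n$ stands for $n\sigma^d$, and put

$$\mu=\frac m{m+M},\qquad\gamma=\frac\mu n,\qquad\rho=\mu n. \tag{2}$$

Up to a geometric factor, $\rho$ is the mass of the displaced gas divided by that of the tracer.

At a collision with a particle $(r,v)$, let $\epsilon=R-r$ be the unit impact vector. The incoming relative velocity is written $g=V-v=-u\epsilon+w$, with $u>0$ and $w\perp\epsilon$. The tracer velocity jumps by $2\mu u\epsilon$.

### B. The linearized dynamics

Between collisions, $\delta\dot R=\delta V$ and $\delta\dot V=0$. In our notation the linearized collision rule of Ref. [4] is

$$\begin{aligned}\delta R'&=\delta R-2\mu\,\epsilon\epsilon^T(\delta R-\delta r),\\ \delta V'&=\delta V-2\mu\,\epsilon\epsilon^T(\delta V-\delta v)+K(\delta R-\delta r),\end{aligned} \tag{3}$$

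with

$$K=2\mu\left[u(I-\epsilon\epsilon^T)-\frac{|w|^2}{u}\,\epsilon\epsilon^T+w\epsilon^T-\epsilon w^T\right],\qquad\|K\|=2\mu H,\quad H=\frac{|g|^2}u. \tag{4}$$

The increments of $(\delta r,\delta v)$ are $-M/m$ times those of $(\delta R,\delta V)$.

At fixed $g$, the matrix $uK/2\mu=u^2I-|g|^2\epsilon\epsilon^T+u(g\epsilon^T-\epsilon g^T)$, with $u=-\epsilon\cdot g$, is even in $\epsilon$. Its average over the sphere vanishes. Hence

$$\int_{u>0}uK\,d\epsilon=0\qquad\text{for every }g. \tag{5}$$

We denote by $J(t)$ the $2d\times2d$ matrix that maps $(\delta R,\delta V)$ at time $0$ to its value at time $t$, the gas being initially unperturbed.

### C. The equilibrium state and the Rayleigh flight

In equilibrium, $V$ is Maxwellian with variance $1/M$ per component. Independently, the gas outside the tracer is a Poisson process of intensity $n\varphi(v)\,dr\,dv$, where $\varphi$ is the standard Gaussian density. This is our initial state. The collision frequency is $\nu=nO_d/\sqrt{2\pi(1-\mu)}$, where $O_d$ is the area of the unit sphere in $\mathbb R^d$.

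In the *Rayleigh flight*, collisions occur with the intensity

$$n\,u\,\varphi(V-g)\,d\epsilon\,du\,dw\,dt, \tag{6}$$

and every incoming particle has $\delta r=\delta v=0$. The velocity is then a stationary ergodic Markov process, and Oseledets' theorem gives nonrandom exponents $\lambda_1\ge\dots\ge\lambda_{2d}$ for $J(t)$.

### D. Discussion of the tracer spectrum

Two rates compete:

$$\kappa=\nu\left(c_d\,\gamma^2\ln\frac1\gamma\right)^{1/3},\qquad\beta=\frac{2\mu\nu}d,\qquad\text{where}\quad c_d=\frac{8\pi(d^2-1)}{3d(d+2)O_d^2}. \tag{7}$$

Let $\Lambda_1\ge\dots\ge\Lambda_{2d}$ be the Lyapunov exponents of the parameter-free equation

$$dq=p\,ds,\qquad dp=dW\,q,\qquad\mathbb E\,dW_{ij}dW_{kl}=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,ds, \tag{8}$$

where $W$ is a Brownian motion in the symmetric $d\times d$ matrices. By the *Brownian limit* we mean $\mu\to0$ and $\gamma\to0$, with no relation imposed between the two.

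**Theorem 1.** *For the Rayleigh flight in the Brownian limit,*

$$\lambda_i=\Lambda_i\kappa-\beta+o(\kappa+\beta),\qquad i=1,\dots,2d. \tag{9}$$

*Moreover $\Lambda_1>\dots>\Lambda_d>0$ and $\Lambda_{2d+1-i}=-\Lambda_i$.*

**Theorem 2.** *Consider the Hamiltonian dynamics, with all recollisions, in the Brownian limit with $\rho\ln^4(1/\mu)\to0$.*

*(a) Let $(\kappa+\beta)t\to\infty$ and $t\rho^{3/2}\ln(1/\mu)\to0$. Express $J(t)$ in the variables $(\delta R,\delta V/(\kappa+\beta))$. Then $t^{-1}$ times the logarithm of its $i$-th singular value satisfies Eq. (9), in probability.*

*(b) Let $d\ge3$. For every $\eta>0$, with probability tending to one,*

$$\limsup_{t\to\infty}\frac1t\ln\|J(t)\|\le\Lambda_1\kappa-\beta+\eta(\kappa+\beta). \tag{10}$$

The range of times in (a) is not empty, because $\beta$ is of order $\rho$. In (b), the limit $t\to\infty$ is taken at fixed mass and density.

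Equation (9) reduces to Eq. (1), for all $d$ positive exponents, when $\mu^3\ll\gamma^2\ln(1/\gamma)$. The two terms are comparable when $n\sigma^d=x\,[(M/m)\ln(M/m)]^{1/2}$ with $x$ fixed, a range covered by both theorems. There $\ln(1/\gamma)\simeq\frac32\ln(M/m)$, and for $i\le d$

$$\frac{\lambda_i}\beta\longrightarrow\left(\frac{x_i}x\right)^{2/3}-1,\qquad x_i^2=\frac{3d^3c_d}{16}\,\Lambda_i^3. \tag{11}$$

The number of positive exponents of the flight therefore drops from $d$ to zero, one at a time, as $x$ crosses $x_d<\dots<x_1$. For $x>x_1$ and $d\ge3$, the infinite-time exponent of the Hamiltonian system is negative with probability tending to one.

**Table I.** Constants of the Brownian limit. The bounds are proved in Sec. III C.

| | $d=2$ | $d=3$ |
|---|---|---|
| $c_d$ | $1/(4\pi)$ | $4/(45\pi)$ |
| $\beta$ | $\mu\nu$ | $2\mu\nu/3$ |
| $x_i^2$ | $3\Lambda_i^3/(8\pi)$ | $9\Lambda_i^3/(20\pi)$ |
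| maximal exponent | $0.27<\Lambda_1\le1$ | $0.50<\Lambda_1<1.08$ |
| last threshold | $0.05<x_1<0.35$ | $0.13<x_1<0.43$ |

## III. THE WHITE-NOISE LIMIT

### A. Simplicity of the spectrum

Introduce the matrices

$$\mathsf F=\begin{pmatrix}0&I\\0&0\end{pmatrix},\qquad\mathsf N(S)=\begin{pmatrix}0&0\\S&0\end{pmatrix}.$$

The fundamental matrix of Eq. (8) obeys $dG=[\mathsf F\,ds+\mathsf N(dW)]\,G$. The Itô and Stratonovich forms coincide, since $\mathsf N(S)\mathsf N(S')=0$. Thus $G$ is symplectic, which gives the pairing of the $\Lambda_i$.

The noise is nondegenerate on the symmetric matrices $S$. The brackets $[\mathsf F,\mathsf N(S)]=\mathrm{diag}(S,-S)$, their mutual brackets, $[\mathsf F,[\mathsf F,\mathsf N(S)]]$ and the $\mathsf N(S)$ span the symplectic Lie algebra. By Hörmander's theorem [11], $G(1)$ has a density on $Sp(2d,\mathbb R)$.

Products of independent, identically distributed symplectic matrices with a finite logarithmic moment have a simple spectrum whenever their support generates a Zariski-dense subgroup [12]. This applies here and gives $\Lambda_1>\dots>\Lambda_d>0$.

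### B. The growth of volumes

We represent a $k$-dimensional subspace by a decomposable $k$-vector $\omega$, and write $G\omega$ for its image under $G$. Put $\Sigma_k=\Lambda_1+\dots+\Lambda_k$. We consider functions

$$\Phi(\omega)=\ln|\omega|+h(\omega),$$

where $h$ is a smooth function of the subspace alone. Let $D_1$ and $D_2$ be the first two derivatives of $X\mapsto\Phi((I+X)\omega)$ at $X=0$.

Multiply the noise in Eq. (8) by $\theta^{3/2}$, with $0\le\theta\le1$. The generator becomes

$$\mathcal L_\theta\Phi=D_1[\mathsf F]+\tfrac12\,\theta^3d(d+2)\left\langle D_2[\mathsf N(\epsilon\epsilon^T),\mathsf N(\epsilon\epsilon^T)]\right\rangle, \tag{12}$$

where the average is over uniformly distributed $\epsilon$.

The following lemma adapts the stationary-measure argument of Furstenberg and Kifer [13] and the use of correctors in perturbation theory for Lyapunov exponents [14].

**Lemma 1.** *For every $k$, $\theta$ and $\eta>0$, one can choose $h$ so that $|\mathcal L_\theta\Phi-\theta\Sigma_k|\le\eta$ everywhere.*

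*Proof.* We first show that

$$\frac1s\,\mathbb E\ln\frac{|G(s)\omega|}{|\omega|}\longrightarrow\theta\Sigma_k\qquad\text{uniformly in }\omega. \tag{13}$$

For $\theta=0$ this is clear, since $G(s)=I+s\mathsf F$. A rescaling of $s$ and $p$ reduces the other cases to $\theta=1$. A symplectic map expands a subspace and its symplectic complement by the same factor, and $\Sigma_k=\Sigma_{2d-k}$. We may therefore assume $k\le d$.

Fix a $k$-dimensional subspace $E$. By Oseledets' theorem, it grows at the rate $\Sigma_k$ if it meets trivially the space $F$ of vectors with growth rate at most $\Lambda_{k+1}$. Since the symplectic form is conserved, $F$ is the symplectic complement of a $k$-dimensional isotropic subspace.

Now $F=G(1)^{-1}F'$, where $F'$ is of the same kind and independent of $G(1)$. Given $F'$, the condition $G(1)E\cap F'\ne\{0\}$ is a polynomial equation on a connected group. It has probability zero unless it holds identically. The group acts transitively on isotropic subspaces of a given dimension. It thus suffices to find one isotropic subspace that the symplectic form pairs nondegenerately with $E$.

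In a suitable symplectic basis, $E$ is spanned by pairs $q_j,p_j$ $(j\le l)$ and vectors $q_{l+1},\dots,q_{k-l}$. Because $k\le d$, at least $l$ further pairs $q_j',p_j'$ are available. The vectors $q_j+p_j'$, $p_j+q_j'$ $(j\le l)$ and $p_{l+1},\dots,p_{k-l}$ span the required subspace. This proves almost sure convergence for each $\omega$. The means converge too, because the logarithmic growth is dominated by sums of independent, identically distributed integrable variables.

The left side of Eq. (13) is the time average of the expectation of the continuous function $\mathcal L_1\ln|\omega|$ along a diffusion on the compact Grassmannian. If the convergence were not uniform, a limit of time-averaged laws would be a stationary distribution in which this function has a mean different from $\Sigma_k$. Integrating the pointwise limit against that distribution gives a contradiction. This proves Eq. (13).

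Finally, take

$$\Phi(\omega)=\frac1{s_0}\int_0^{s_0}\mathbb E\ln|G(s)\omega|\,ds.$$

This function is smooth, since $G^{\pm1}$ has moments of all orders, and $\mathcal L_\theta\Phi$ equals the left side of Eq. (13) at $s=s_0$. A large $s_0$ gives the lemma. ∎

### C. Bounds on the maximal exponent

For $b>0$, let $Q=\frac12|q|^2+\frac12|q+2bp|^2$ and $z=|q|^2/Q\in[0,2]$. The covariance of $dp$ is $(|q|^2I+2qq^T)\,ds$. Itô's formula gives

$$b\,\mathcal L_1\ln Q=1-z+2b^3z\left[d+2-(2-z)(1+2\cos^2\alpha)\right], \tag{14}$$

where $\alpha$ is the angle between $q$ and $q+2bp$. By Eq. (13), $2b\Lambda_1$ lies between the extrema of the right side.

For $b^{-3}=2(d+2)$, the right side is at most $1$. Hence $\Lambda_1^3\le(d+2)/4$.

For $b^{-3}=5$, it is at least $1-z+\frac25z(d-4+3z)$. The minimum is $39/120$ for $d=2$ and $71/120$ for $d=3$. These values give the bounds in Table I.

## IV. THE RAYLEIGH FLIGHT

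### A. The scaling

Put $t_*=1/(\kappa+\beta)$. We use the time $s=t/t_*$ and the perturbation $\xi=(\delta R,t_*\delta V)$. It is enough to work along sequences for which $\kappa t_*$ converges to some $\theta\in[0,1]$. Define

$$\chi=2\mu t_*,\qquad\mathcal N=\nu t_*\sqrt{1-\mu},\qquad\ell_k=\theta\Sigma_k-k(1-\theta).$$

By Eq. (7), $(\kappa/\mu)^3$ is of order $\gamma^{-1}\ln(1/\gamma)$. Therefore $\chi\to0$, and

$$\ln\frac1\chi=\left[\tfrac13+o(1)\right]\ln\frac1\gamma+\ln\frac1{\kappa t_*},\qquad(d^2-1)\,\mathcal N\chi^2=(1-\mu)^{3/2}\,\frac{3d(d+2)(\kappa t_*)^3}{\ln(1/\gamma)}.$$

It follows that

$$\frac{2\mu\mathcal N}d\to1-\theta,\qquad\mathcal N\chi^2\to0,\qquad(d^2-1)\,\mathcal N\chi^2\ln\frac1\chi\to d(d+2)\,\theta^3. \tag{15}$$

During free flight, $d\xi/ds=\mathsf F\xi$. A collision multiplies $\xi$ by $I+X$, where

$$X=-2\mu\,\mathrm{diag}(\epsilon\epsilon^T,\epsilon\epsilon^T)+\mathsf N(t_*K),\qquad\|X\|\le2\mu+\chi H. \tag{16}$$

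Let $\pi_V$ be the intensity (6) per unit of $s$. The total mass of $\pi_0$ is $\mathcal N$.

### B. The effect of the collisions

Fix $\eta>0$ and the function $\Phi$ of Lemma 1. From now on, constants $C$ may depend on $d$ and $\Phi$, but not on $\mu$ or $n$. Write $\Delta\Phi=\Phi((I+X)\omega)-\Phi(\omega)$.

**Lemma 2.** *The following bounds hold in the Brownian limit, uniformly in $\omega$ and $V$.*

*(i)* $\left|D_1[\mathsf F]+\int\Delta\Phi\,d\pi_V-\ell_k\right|\le\eta+[o(1)+C|V|]\,e^{|V|^2}$.

*(ii)* $\int(\Delta\Phi)^2d\pi_V\le Ce^{|V|^2}$. *For $k=1$, also* $\int(e^{-\Delta\Phi}-1+\Delta\Phi)\,d\pi_V\le C_1e^{|V|^2}$ *with a constant $C_1$.*

*(iii) For every set $\mathcal S$ of collision parameters,* $\int_{\mathcal S}|\Delta\Phi|\,d\pi_V\le C\pi_V(\mathcal S)+o(1)\,e^{|V|^2}$.

*Proof.* Let $\bar\pi=nt_*\,u\,e^{-|g|^2/6}\,d\epsilon\,du\,dw$. The inequality $|V-g|^2\ge\frac12|g|^2-|V|^2$ and the mean value theorem give

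$$\pi_V\le Ce^{|V|^2}\bar\pi,\qquad|\pi_V-\pi_0|\le C|V|e^{|V|^2}\bar\pi.$$

If $H>y$, then $u>y/2$ or $u<2|w|^2/y$. Hence $\bar\pi(H>y)\le C\mathcal Ny^{-2}$.

Call a collision weak if $\chi H\le1/4$, and strong otherwise. The tail bound and Eq. (15) yield

$$\int_{\rm weak}\|X\|^2d\bar\pi\le C,\qquad\int_{\rm weak}\|X\|^3d\bar\pi\to0,\qquad\int_{\rm strong}(1+\chi H)\,d\bar\pi\to0. \tag{17}$$

We may assume $\mu\le1/8$. The block-triangular form of $I+X$ then gives $\|(I+X)^{\pm1}\|\le C(1+\chi H)$. Consequently $|\Delta\Phi|$, $(\Delta\Phi)^2$ and, for $k=1$, $e^{-\Delta\Phi}$ are all at most $C(1+\chi H)$.

For a weak collision $\|X\|\le1/2$, and by compactness

$$\Delta\Phi=D_1[X]+\tfrac12D_2[X,X]+O(\|X\|^3)$$

uniformly in $\omega$. Together with Eq. (17), these bounds prove (ii) and (iii). They also show that strong collisions and the cubic remainder are negligible in (i).

In the linear term we may restore the strong collisions, again by Eq. (17). The contribution of $K$ then vanishes exactly, for every $V$, by Eq. (5). What remains is

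$$\int X\,d\pi_V=-\frac{2\mu\mathcal N}d\,I+O(|V|e^{|V|^2}).$$

Since $D_1[I]=k$, its leading part contributes $-k(1-\theta)+o(1)$.

In the quadratic term we replace $\pi_V$ by $\pi_0$, at a cost $C|V|e^{|V|^2}$. Write

$$X=-\chi\,\frac{|w|^2}u\,\mathsf N(\epsilon\epsilon^T)+X',\qquad\|X'\|\le2\mu+C\chi|g|.$$

The functions $H$ and $|g|H$ are integrable. The terms containing $X'$ therefore contribute $O(\mathcal N(\mu+\chi)^2)=o(1)$.

Under $\pi_0/\mathcal N$, the variables $\epsilon$, $u$ and $|w|^2$ are independent. The first is uniform, the second has density $ue^{-u^2/2}$, and the third is chi-squared with $d-1$ degrees of freedom. The mean of $|w|^4$ is thus $d^2-1$, and

$$\int_{\rm weak}\frac{|w|^4}{u^2}\,d\pi_0=\mathcal N\left[(d^2-1)\ln\frac1\chi+O(1)\right].$$

By Eq. (15), the quadratic term converges to the second term of Eq. (12). Lemma 1 now gives (i). ∎

### C. The spectrum

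For a unit $k$-vector $\omega$, compensation of the jumps gives

$$\Phi(J(s)\omega)=\Phi(\omega)+\int_0^sy_{s'}\,ds'+\mathcal M_s,\qquad\mathbb E|y_s-\ell_k|\le\eta+o(1),\qquad\mathbb E\mathcal M_s^2\le Cs. \tag{18}$$

Here $y_s=D_1[\mathsf F]+\int\Delta\Phi\,d\pi_V$ and $\mathcal M$ is a martingale. The two bounds follow from Lemma 2, because $V$ is at all times Maxwellian with variance $1/M\to0$.

For any invertible $J$, the average of $\ln|J\omega|$ over uniformly distributed subspaces differs from $\ln\|\wedge^kJ\|$ by at most a constant. Indeed, $|J\omega|\ge\|\wedge^kJ\|\,|\omega\cdot\omega_1|$, where $\omega_1$ is the most expanded unit $k$-vector, and $\ln|\omega\cdot\omega_1|$ is integrable. Therefore, for $s\ge1$,

$$\mathbb E\left|\frac1s\ln\|\wedge^kJ(s)\|-\ell_k\right|\le\eta+o(1)+\frac C{\sqrt s}. \tag{19}$$

Letting $s\to\infty$ gives $|t_*(\lambda_1+\dots+\lambda_k)-\ell_k|\le\eta+o(1)$. Since $\eta$ is arbitrary, taking differences in $k$ proves Theorem 1.

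## V. THE FULL HAMILTONIAN DYNAMICS

### A. Fresh collisions and recollisions

In equilibrium, the dynamics exists almost surely with finitely many collisions in finite time, and the system seen from the tracer is stationary [8–10]. We use two standard properties of the Poisson state.

The first is the flux formula. The mean number of collisions per unit time with impact vector $\epsilon$ and outgoing gas velocity $v$ is $n[\epsilon\cdot(V-v)]_+\varphi(v)\,dv\,d\epsilon$. In this formula, $V$ and the other gas particles are averaged over the equilibrium state.

The second is the stopping-set property [15]. Given the history on $[0,t]$, the particles not yet hit form the original Poisson process, restricted to the free trajectories that avoid the tracer during $[0,t]$.

Call a collision *fresh* if it is the first one of that particle after time $0$. Fresh collisions thus have the intensity (6), except that a set $\mathcal S_t$ of *screened* parameters is removed. These are the parameters whose backward free trajectory meets the tracer during $[0,t)$. The comparison of the mechanical and Markov processes through such exceptional events goes back to Ref. [8].

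An *arc* is the time interval between two successive collisions of one gas particle.

### B. The frequency of recollisions

Consider a free trajectory that leaves the tracer at time $0$ with impact vector $\epsilon$ and meets it at time $\tau$ with impact vector $\epsilon'$. Put $\bar V=[R(\tau)-R(0)]/\tau$. Its velocity and its normal relative speeds at the two contacts are

$$v=\bar V+\frac{\epsilon-\epsilon'}\tau,\qquad u=\epsilon\cdot(V_0-\bar V)-\frac{|\epsilon-\epsilon'|^2}{2\tau},\qquad u'=\epsilon'\cdot(\bar V-V_\tau)-\frac{|\epsilon-\epsilon'|^2}{2\tau}. \tag{20}$$

Define, with the expectation taken over an equilibrium path,

$$f(\tau)=\frac n{\tau^d}\,\mathbb E\iint u_+\,u'_+\,\varphi(v)\,d\epsilon\,d\epsilon',\qquad f_0=\int_0^\infty f\,d\tau,\qquad f_1=\int_0^\infty\tau f\,d\tau. \tag{21}$$

**Lemma 3.** *Arcs of duration in $d\tau$ begin at a mean rate at most $f(\tau)\,d\tau$. The mean intensity of screened parameters is at most $f_0$. Moreover,*

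$$f_0\le C\rho^{3/2}\ln\frac1\mu,\qquad\text{and}\qquad f_1\le f_0+C\rho\quad\text{if }d\ge3. \tag{22}$$

*Proof.* Until an outgoing particle returns, the tracer moves as it would with that particle removed. By the flux formula, we may therefore count returns against an equilibrium path, with the weight $nu_+\varphi(v)\,dv\,d\epsilon$. At fixed $\epsilon$, the map $(\tau,\epsilon')\mapsto v$ has Jacobian $|u'|/\tau^d$. Counting all returns instead of only the first gives the bound $f(\tau)$.

A screened trajectory that arrives at time $t$ last left the tracer at some time $t-\tau\ge0$. Its weight is $nu'_+\varphi(v)\,dv\,d\epsilon'$, and at fixed $\epsilon'$ the map $(\tau,\epsilon)\mapsto v$ has Jacobian $|u|/\tau^d$. Stationarity gives the bound $f_0$.

Let $U=\max(|V_0-\bar V|,|V_\tau-\bar V|)$. By Eq. (20), $u_+u'_+\le U^2$, and this product vanishes unless $|\epsilon-\epsilon'|^2\le2\tau U$. Also, $\int\varphi(v)\,d\epsilon'\le C\tau^{d-1}$. The double integral in Eq. (21) is therefore at most $CU^2\min(\tau^2,\tau U,1)^{(d-1)/2}$, so that

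$$f(\tau)\le Cn\,\mathbb E\left[U^2\min\left(\tau^{-1},\,U^{1/2}\tau^{-3/2},\,\tau^{-d}\right)\right].$$

Stationarity and Jensen's inequality give $\mathbb EU^j\le C\mu^{j/2}$ for $1\le j\le4$. Since $U$ is bounded by the sum of the sizes of the velocity jumps in $[0,\tau]$, the flux formula gives $\mathbb EU\le C\rho\tau$. By the Cauchy–Schwarz inequality,

$$\mathbb EU^2\le C(\rho\tau)^{1/2}\mu^{3/4},\qquad\mathbb EU^{5/2}\le C(\rho\tau)^{1/2}\mu.$$

Consequently,

$$f(\tau)\le Cn\rho^{1/2}\times\begin{cases}\mu^{3/4}\tau^{-1/2},&\tau<\mu^{1/2},\\ \mu\,\tau^{-1},&\mu^{1/2}\le\tau\le\mu^{-1/2},\\ \mu^{3/4}\tau^{-3/2},&\tau>\mu^{-1/2}.\end{cases}$$

Integration gives the bound on $f_0$. The bound on $f_1$ follows by using $f(\tau)\le C\rho\tau^{-d}$ for $\tau\ge1$. ∎

Since $t_*\le1/\beta\le C/\rho$, the hypothesis of Theorem 2 implies

$$f_0t_*\ln(1/\mu)\to0,\qquad\text{and}\qquad f_1\to0\quad\text{if }d\ge3. \tag{23}$$

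### C. Finite times

Let $J^0$ be the product of the free-flight matrices and of the matrices $I+X$ at fresh collisions only, taken along the true trajectory.

The removal of the screened parameters changes the drift in Eq. (18). By Lemma 2(iii) and Lemma 3, the mean absolute change is at most $Cf_0t_*+o(1)=o(1)$. The bound on the martingale is unaffected. Thus Eqs. (18) and (19) hold for $J^0$.

We have $J(t)=J^0(t)$ unless an arc begins and ends in $[0,t]$. That event has probability at most $f_0t\to0$. This proves Theorem 2(a).

### D. Infinite times

A returning particle brings back a perturbation acquired earlier, which may be much larger than the present perturbation of the tracer. We bound its effect along each trajectory. Throughout this subsection, $d\ge3$, $k=1$, and times are in units of $t_*$.

*The motion between recollisions.* Let $\xi_s$ be the exact tracer perturbation issued from a fixed unit vector. Let $Y_s$ be the sum of the increments of $\Phi$ during free flights and fresh collisions. These increments depend only on the direction of $\xi$. If a recollision makes $\xi$ vanish, we restart the direction from a fixed unit vector.

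Lemma 2 is uniform in the direction. As in Sec. V C, we therefore have $Y_s=\int_0^sy\,ds'+\mathcal M_s$, with the bounds of Eq. (18). Define the nondecreasing process

$$B_s=\int_0^s\left[\,|y-\ell_1|+C_1\left(e^{|V|^2}-1\right)\right]ds',\qquad\mathbb EB_s\le[\eta+o(1)]\,s.$$

By Lemma 2(ii), $\exp(-\mathcal M_s-C_1\int_0^se^{|V|^2}ds')$ is a positive supermartingale. Screening does not affect this, because the integrand in Lemma 2(ii) is nonnegative. For a collision time $s'$, put

$$Z_{s'}=\sup_{s\ge s'}\left[\mathcal M_{s'}-\mathcal M_s-C_1\int_{s'}^se^{|V|^2}ds''\right]\ge0.$$

The maximal inequality shows that, given the history up to $s'$, the event $Z_{s'}>z$ has probability at most $e^{-z}$. By construction, for all $s\ge s'$,

$$(Y+B)_{s'}-(Y+B)_s\le Z_{s'}+C(s-s'). \tag{24}$$

*The recollisions.* Let $\zeta=(\delta r,t_*\delta v)$ be the perturbation of the colliding gas particle, and set $\Phi(0)=-\infty$. Assign to each collision the number $\Gamma=\ln[C_2(1+t_*H)]$. For a large enough constant $C_2$, Eq. (3) gives

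$$\max\{\Phi(\xi'),\Phi(\zeta')\}\le\max\{\Phi(\xi),\Phi(\zeta)\}+\Gamma,$$

where $\xi'$ and $\zeta'$ are the outgoing values. At a fresh collision $\zeta=0$, and we also have $\Phi(\xi)\le\Phi(\xi')+\Gamma$. During free flight, $\Phi(\zeta)$ grows at a rate at most $C$.

Define

$$\Psi_s=\Phi(\xi_0)+Y_s+B_s+\sum_{\text{arcs }(s',s'')\subset[0,s]}\left[\Gamma_{s''}+2\Gamma_{s'}+Z_{s'}+C_3(s''-s')\right], \tag{25}$$

with $C_3$ a large constant. We claim that $\Phi(\xi_s)\le\Psi_s$ at all times, and that $\Phi(\zeta')\le\Psi+2\Gamma$ just after each collision.

We argue by induction over the collisions. During free flights and fresh collisions, $\Psi$ gains at least as much as $\Phi(\xi)$. At a fresh collision, $\Phi(\zeta')\le\Phi(\xi)+\Gamma\le\Phi(\xi')+2\Gamma$. At the end of an arc $(s',s'')$, the induction hypothesis and Eq. (24) show that the incoming particle satisfies

$$\Phi(\zeta)\le\Psi_{s'}+2\Gamma_{s'}+C(s''-s')\le\Psi_{s''-}+2\Gamma_{s'}+Z_{s'}+C_3(s''-s').$$

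The jump of $\Psi$ in Eq. (25) therefore covers both outgoing perturbations. This proves the claim.

*The cost of the recollisions.* Put $z_0=3\ln(1/\mu)$, and use $\Gamma\le z_0+e^{\Gamma-z_0}$ and $Z\le z_0+(Z-z_0)_+$. Each collision begins at most one arc and ends at most one, so the excess terms can be summed over all collisions.

The flux formula and the tail bound on $Z$ show that the mean of these excess terms is at most $C\mathcal N(1+t_*)e^{-z_0}s$. This is at most $C\mu s$, since $\mathcal N$ and $t_*$ are $O(1/\mu)$. By Lemma 3 and Eq. (23), the sum in Eq. (25) has mean at most

$$C\left[f_0t_*\ln(1/\mu)+f_1+\mu\right]s=o(1)\,s.$$

Now $Y_s+B_s\le\ell_1s+\mathcal M_s+2B_s$. Applying the claim to the $2d$ basis vectors gives

$$\limsup_{s\to\infty}\mathbb E\left(\frac1s\ln\|J(s)\|-\ell_1\right)_+\le4d\,\eta+o(1). \tag{26}$$

*The limit along a trajectory.* Consider the stationary dynamics on the whole time axis. The number of arcs covering a given time has mean at most $f_1$, so it is almost surely finite.

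Let $\hat J(s',s)$ be the linearized evolution of the tracer together with the particles that are on an arc, all other particles being unperturbed at time $s'$. A particle that is not on an arc either has never collided or will never collide again. The maps $\hat J$ therefore form a stationary cocycle. In the maximum norm over particles, $\ln_+\|\hat J(s',s)\|$ is at most $C(s-s')+C$ plus the sum of $\Gamma$ over the collisions in $[s',s]$, and this bound is integrable.

By Kingman's subadditive ergodic theorem [16], $\hat\lambda=\lim s^{-1}\ln\|\hat J(0,s)\|$ exists almost surely along the integers, possibly with the value $-\infty$. The same integrable bound controls the intermediate times. Since $J(s)$ is a block of $\hat J(0,s)$, we have $\limsup s^{-1}\ln\|J(s)\|\le\hat\lambda$.

The two matrices coincide when no arc covers $0$ or $s$, an event of probability at least $1-2f_1$. Fatou's lemma, Markov's inequality and Eq. (26) give, for every $\eta'>0$,

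$$\mathbb P\left(\hat\lambda>\ell_1+\eta'\right)\le2f_1+\frac{4d\,\eta+o(1)}{\eta'}.$$

Since $f_1\to0$ and $\eta$ is arbitrary, Theorem 2(b) follows.

## VI. CONCLUSIONS

We have determined the leading behavior of the whole Lyapunov spectrum of a Brownian tracer in Rayleigh flight. Grazing collisions produce a white-noise instability of strength $\kappa$. This proves the scaling of Gaspard and van Beijeren in its range of validity, identifies its prefactor, and extends it to all $d$ positive exponents. Their two diffusion coefficients are $D_{\parallel\parallel}=3D_{\perp\perp}=\frac32\kappa^3$.

Each collision also contracts the normal components of both $\delta R$ and $\delta V$ by the factor $1-2\mu$. On average this shifts the spectrum rigidly by $-\beta$, where $2\beta$ is the free-molecular friction coefficient. The mechanism differs from that of Ref. [7], where the damping acts on the velocity alone. At fixed mass, $\kappa$ grows roughly as $n^{1/3}$ while $\beta$ grows as $n$, so the contraction eventually wins.

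Beyond the threshold $x_1$, the tracer exponent cannot exceed that of the fluid, however weakly chaotic the fluid may be. A negative tracer exponent is compatible with Hamiltonian dynamics, because $J$ is only one block of the symplectic tangent map and the departing gas carries the rest of the perturbation. Theorem 2(b) shows that, for $d\ge3$, recollisions do not return enough of it to restore the instability.

Some questions remain open. The constants $\Lambda_i$ are characterized by Eq. (8), but we have no closed form for them. For the Hamiltonian system, the lower bounds hold only in the time range of Theorem 2(a), since we do not control cancellations at recollisions. The infinite-time bound in $d=2$, the regime $\gamma\gtrsim1$, and collisions between the gas particles are not treated here.

## References

[1] H. van Beijeren and J. R. Dorfman, Phys. Rev. Lett. **74**, 4412 (1995).

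[2] R. van Zon, H. van Beijeren, and Ch. Dellago, Phys. Rev. Lett. **80**, 2035 (1998).

[3] A. S. de Wijn and H. van Beijeren, Phys. Rev. E **70**, 036209 (2004); arXiv:nlin/0404034.

[4] P. Gaspard and H. van Beijeren, J. Stat. Phys. **109**, 671 (2002); arXiv:nlin/0112019.

[5] B. Derrida and E. Gardner, J. Physique **45**, 1283 (1984).

[6] M. A. Pinsky and V. Wihstutz, Stochastics **25**, 43 (1988).

[7] B. Mehlig and M. Wilkinson, Phys. Rev. Lett. **92**, 250602 (2004); arXiv:cond-mat/0310603.

[8] D. Dürr, S. Goldstein, and J. L. Lebowitz, Commun. Math. Phys. **78**, 507 (1981).

[9] D. Szász and B. Tóth, J. Stat. Phys. **47**, 681 (1987).

[10] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991).

[11] L. Hörmander, Acta Math. **119**, 147 (1967).

[12] I. Ya. Goldsheid and G. A. Margulis, Russian Math. Surveys **44**(5), 11 (1989).

[13] H. Furstenberg and Y. Kifer, Israel J. Math. **46**, 12 (1983).

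[14] L. Arnold, G. Papanicolaou, and V. Wihstutz, SIAM J. Appl. Math. **46**, 427 (1986).

[15] S. Zuyev, Adv. Appl. Probab. **31**, 355 (1999).

[16] J. F. C. Kingman, J. Roy. Statist. Soc. B **30**, 499 (1968).
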